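\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}{\widetilde d}
\newcommand{\tW}{\widetilde W}
\newcommand{\tO}{\widetilde O}
\newcommand{\Select}{\textsc{Select}}
\newcommand{\Freeze}{\textsc{Freeze}}

\title{Fully Dynamic Algorithms for Clustering on Graphs:\\
Constant Approximation in $n^{\eps}$ Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
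We study \textsc{$k$-Median} and \textsc{$k$-Means} in the shortest-path metric of a graph whose edges are inserted and deleted. The previous constant-factor approximation supports only insertions, and its update time grows at least linearly with $k$ [Cruciani, Forster, and Skarlatos; 2026]. We give a fully dynamic algorithm. For every constant $\eps>0$ and \emph{every} $k$, it maintains exactly $k$ centers that form an $O(1)$-approximation, in $O(n^{\eps})$ amortized time per update. The algorithm is randomized and works against an oblivious adversary. It extends to \textsc{$(k,z)$-Clustering} and to \textsc{$k$-Center}.

Our approach is to make dynamic the \emph{iterative kernelization} that was designed for massively parallel clustering [Czumaj, Jiang, Jin, Lou, and Wang; 2026]. We show that a kernel of $O(s)$ centers survives $s$ arbitrary edge updates, provided that each update adds $O(1)$ vertices to it. Each kernel is solved by a variant of the Mettu--Plaxton algorithm that needs only distorted distances and rough estimates of ball weights, so the algorithm never learns which vertices belong to which cluster.
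\end{abstract}

\section{Introduction}

Clustering the vertices of a network is a classical problem in location theory and algorithm design. Given an undirected graph $G=(V,E)$ with $n$ vertices, $m$ edges, edge lengths and vertex weights $w$, and an integer $1\le k\le n$, \textsc{$(k,z)$-Clustering} asks for a set $C\subseteq V$ of $k$ centers that minimizes
\[
  \cost(C) := \sum_{p\in V} w(p)\cdot d(p,C)^z ,
\]
where $d$ is the shortest-path distance. The cases $z=1$ and $z=2$ are \textsc{$k$-Median} and \textsc{$k$-Means}. On a static graph, a constant-factor approximation for \textsc{$k$-Median} can be found in near-linear time~\cite{Tho04}.

We consider the \emph{fully dynamic} setting. An update inserts an edge, deletes an edge, or changes the weight of a vertex, and the algorithm must maintain $C$ explicitly. The main measure of efficiency is the time per update.

\paragraph{The Challenge of Edge Updates.}
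Dynamic clustering is well understood when points are inserted into and deleted from a \emph{fixed} metric. There, a constant approximation can be maintained in $\tO(k)$ time per update~\cite{BCF25}, and this is nearly optimal~\cite{BCLP23}. These algorithms keep track of which points each center represents, and an update changes this information for a single point. An edge update changes the metric itself. It can alter $\Theta(n^2)$ distances and move most vertices to different clusters.

Accordingly, much less is known for graphs. For \textsc{$k$-Center}, Cruciani, Forster, Goranci, Nazari, and Skarlatos~\cite{CFG24} gave partially and fully dynamic algorithms, all with update time at least $k$. For \textsc{$(k,z)$-Clustering}, Cruciani, Forster, and Skarlatos~\cite{CFS26} recently gave an \emph{incremental} $O(1)$-approximation with total update time $\tO(km^{1+o(1)}+k^{1+1/\lambda}m)$, for any fixed $\lambda\ge1$. This leaves two questions. Can deletions be handled? And can the update time be much smaller than $k$?

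\paragraph{Our Results.}
We answer both questions with one algorithm. Lengths and weights are polynomially bounded integers throughout.

\begin{theorem}[Implied by Theorem~\ref{thm:main}]\label{thm:intro}
For any constant $\eps\in(0,1)$, there is a randomized fully dynamic algorithm for \textsc{$k$-Median}, for \textsc{$k$-Means} and for \textsc{$k$-Center} on graphs with $O(n^{\eps})$ amortized update time. Against an oblivious adversary, the $k$ centers that it maintains form a $2^{\poly(1/\eps)}$-approximation with high probability after each update.
\end{theorem}

To our knowledge, this is the first fully dynamic $O(1)$-approximation with sublinear update time for \textsc{$k$-Median} or \textsc{$k$-Means} on graphs. For all three objectives, it appears to be the first whose update time is independent of $k$. It improves on the time of~\cite{CFS26} even under insertions alone once $k\ge n^{\Omega(1)}$; for $k=n^{o(1)}$, their incremental algorithm remains faster.

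Theorem~\ref{thm:main} is a black-box reduction to dynamic approximate distance oracles, and Theorem~\ref{thm:intro} follows by using the oracle of Haeupler, Long, and Saranurak~\cite{HLS24}. There is also a reduction in the other direction (Appendix~\ref{app:converse}). Thus a fixed constant ratio with $n^{o(1)}$ update time would yield a constant-stretch oracle with $n^{o(1)}$ time per operation. With almost-linear preprocessing, such an oracle would refute the 3SUM conjecture~\cite{ABKZ22}. We have not optimized the ratio, and we obtain neither worst-case update time nor guarantees against an adaptive adversary.

\subsection{Technical Overview}

Our starting point is the massively parallel algorithm of Czumaj, Jiang, Jin, Lou, and Wang~\cite{CJJ26}, from which we take two ideas. The first is \emph{iterative kernelization}. Given a good solution with $k+s$ centers, one can commit to all but $O(s)$ of them, solve the remaining instance with a smaller surplus, and repeat. After $O(1/\eps)$ repetitions, the surplus is gone. The second is that a Mettu--Plaxton (MP) algorithm~\cite{MP03} can control the number of centers while seeing only \emph{distorted} distances. This matters to us because the oracle has a large constant stretch.

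\paragraph{Iterative Kernelization over Time.}
We maintain a constant number of levels. Level $i$ holds a solution with $k+O(s_i)$ centers, where $s_i$ decreases by a factor of $n^{\delta}$ per level, for a small constant $\delta$. All but $O(s_i)$ of these centers are \emph{frozen}, and the others form the \emph{kernel}. Level $i$ is rebuilt every $\Theta(s_i)$ updates, and a rebuild inspects only the kernel of level $i-1$. Its amortized cost is therefore $n^{O(\delta)}$ oracle operations, regardless of $k$. Nested solutions with decreasing surplus were used for point updates in~\cite{BCG24}, where the update time is $\tO(k^{1+\eps})$. It is the kernels that remove the dependence on $k$.

\paragraph{Kernels That Survive Updates.}
The kernelization step in~\cite{CJJ26}, which comes from~\cite{BCFJ25}, ranks the centers using the sizes of their clusters. We cannot compute these sizes, and we need the kernel to remain valid after the metric has changed. We instead rank a center by the weight of a small ball around it, whose radius is a constant fraction of the distance to the next center. These balls are disjoint and far apart. An endpoint of an updated edge can therefore disturb only one of them, however many distances the update changes. We unfreeze that one center and add the endpoints to the kernel. An exchange argument then shows that the centers that stay frozen can still be kept (Section~\ref{sec:kernel}).

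\paragraph{Solving a Kernel without Its Clients.}
A kernel has few candidate centers, but its clients are still all $n$ vertices. What we can learn about them is the weight of a ball, up to constant factors in both weight and radius. The fractional MP algorithm of~\cite{CJJ26} counts the points in each distorted ball exactly, so it does not apply here. We use an integral variant that is closer to the greedy algorithm of~\cite{MP03}, which Dupr\'e la Tour and Saulpic~\cite{DS24} showed to tolerate approximate ball values. Our version allows frozen centers and a restricted set of candidates. It arranges the balls in a forest and picks the most valuable paths, as in~\cite{CLN21}. The value of the best rejected path then plays the role of a Lagrangian multiplier (Section~\ref{sec:select}).

\subsection{Related Work}

For point updates in general metrics, worst-case guarantees have recently been studied for \textsc{$k$-Median}~\cite{Fan26} and for \textsc{$k$-Center}~\cite{GS26}. The $\widetilde\Omega(k)$ lower bound of~\cite{BCLP23} counts queries to an unstructured metric, and does not apply when the metric is given by a graph. In Euclidean space, update time $k^{\eps}$ is achievable for \textsc{$k$-Means} under point updates~\cite{BCFJ25}. Repeated reduction of the candidate set already appears in Thorup's static algorithm~\cite{Tho04}. Two further tools that we use are standard: estimating ball sizes from distances to random samples~\cite{Coh97}, and treating the endpoints of updated edges as terminals~\cite{CGH20}.

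\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
An \emph{instance} is a graph on $V$ with edge lengths in $\{1,\dots,U\}$ and vertex weights in $\{0,\dots,U\}$, where $U=\poly(n)$. The exponent $z$ is an integer with $1\le z\le O(\log n)$. Let $B(x,\rho):=\{p\in V:d(x,p)\le\rho\}$, let $W(x,\rho)$ be the total weight of this ball, and let $\OPT_\kappa:=\min_{|C|\le\kappa}\cost(C)$. We set $d(x,\emptyset):=\infty$ and $\cost(\emptyset):=\infty$. The notation $\tO$ hides factors polylogarithmic in $n$.

We may assume that all distances are at most some $\Delta=\poly(n)$. Indeed, our ratio will be $\alpha^z$ for a constant $\alpha$ that does not depend on $\Delta$. Fix an even $\Delta>\alpha(nU)^2$, and join an auxiliary vertex, which is neither a client nor a possible center, to all of $V$ by edges of length $\Delta/2$. This truncates distances at $\Delta$. If the original optimum is finite, it is at most $(nU)^{2z}$. An $\alpha^z$-approximation for the truncated instance then costs less than $\Delta^z$, so its cost is not affected by the truncation.

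\paragraph{Locality of Updates.}
An edge update \emph{touches} its two endpoints, and a weight update touches its vertex.

\begin{fact}\label{fact:local}
Let an instance $I'$ arise from $I$ by updates that touch only vertices of $T$. Use primes for quantities in $I'$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $X\supseteq T$, then $d'(p,X)=d(p,X)$ for all $p$, and $\cost'(X)=\cost(X)$.
\item $\OPT_{\kappa+|T|}\le\OPT'_{\kappa}$ for all $\kappa\ge1$.
\item If $d(x,T)>\rho$, then $W'(x,\rho)=W(x,\rho)$.
\end{enumerate}
\end{fact}
\begin{proof}
In either graph, a shortest path from $p$ to $X$ has only its last vertex in $X$, so it contains no updated edge. Vertices whose weight changed lie in $X$ and contribute nothing. This proves (a). For (b), add $T$ to an optimal solution of $I'$ and apply (a). For (c), we have $d'(x,T)=d(x,T)>\rho$, so in both graphs all paths of length at most $\rho$ from $x$ avoid $T$.
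\end{proof}

\paragraph{Distance Oracles.}
An \emph{oracle with stretch $\Gamma_0$} is a deterministic data structure for an undirected graph with polynomially bounded positive integer lengths. Its \emph{operations} are edge insertions, edge deletions, and queries, where a query $(x,y)$ returns a value in $[d(x,y),\Gamma_0 d(x,y)]$. The following is the only external result that our algorithm relies on.

\begin{theorem}[Haeupler, Long, and Saranurak~\cite{HLS24}]\label{thm:HLS}
For every constant $\eps\in(0,1)$, there is an oracle with stretch $2^{\poly(1/\eps)}$ that takes $O(n^\eps)$ worst-case time per update and $\poly(1/\eps)\log\log n$ time per query.
\end{theorem}

Fix an oracle with constant integer stretch $\Gamma_0$ and a constant $\delta\in(0,1)$, and let
\[
 b:=\max\{2,\lceil n^\delta\rceil\},\qquad L:=\lceil1/\delta\rceil,\qquad \Gamma:=(2\Gamma_0)^L .
\]
Thus $b^L\ge n$ and $\Gamma\ge2$. We write $f\lesssim g$ if $f\le\Gamma^{O(z)}g$, with an absolute constant in the exponent. We measure time in oracle operations. All other work is within a polylogarithmic factor of their number.

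\begin{lemma}[Primitives]\label{lem:prim}
Each of the following can be implemented with $\tO(1)$ copies of the oracle and $\tO(1)$ operations per update of the instance.
\begin{enumerate}[label=(P\arabic*)]
\item \emph{Set distances.} A \emph{set oracle} stores a set $X\subseteq V$. In $O(1)$ operations it can add a vertex, remove a vertex, or return for a given $x$ an estimate with $d(x,X)\le\td(x,X)\le\Gamma\, d(x,X)$.
\item \emph{Nearest neighbors.} Given sets $Q$ and $Y\ne\emptyset$, we can find for every $x\in Q$ some $y\in Y$ with $d(x,y)\le\Gamma\, d(x,Y)$, in $\tO(b(|Q|+|Y|))$ operations in total.
\item \emph{Ball weights.} Given $x$ and $\rho>0$, we can compute a value $\tW(x,\rho)$ in $\tO(1)$ operations. At any fixed time of an oblivious update sequence, with high probability the estimates are \emph{accurate}, meaning that for all $x$ and $\rho$,
\begin{equation}\label{eq:acc}
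 W(x,\rho)/2\le\tW(x,\rho)\le4\,W(x,\Gamma\rho).
\end{equation}
\item \emph{Identification.} An \emph{identifier} stores a set $F\subseteq V$. In $\tO(1)$ operations it can add a vertex, remove a vertex, or return for a given $u$ a label $\psi(u)$. If some $c\in F$ satisfies $d(u,F\setminus\{c\})>\Gamma\, d(u,c)$, then $\psi(u)=c$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:prim}.
\end{proof}

\section{MP Algorithm with Distorted Distances and Weights}\label{sec:select}

This section considers a fixed instance. We show how to choose $q$ centers from a set $K$ of candidates when a set $Z$ of centers is already open. The running time depends neither on $|Z|$ nor on the number of clients.

\begin{lemma}[Selection]\label{lem:select}
There is an algorithm $\Select(Z,K,q)$ that
\begin{itemize}[nosep]
\item takes as input disjoint sets $Z$ and $K\neq\emptyset$ and an integer $q\ge1$, where $Z$ is given only through estimates $\td(\cdot,Z)$ as in (P1);
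\item computes a set $Y\subseteq K$ of size $\min\{q,|K|\}$ such that, if the weight estimates are accurate, $\cost(Z\cup Y)\lesssim\cost(Z\cup Y^*)$ for every $Y^*\subseteq K$ with $|Y^*|\le q$.
\end{itemize}
The algorithm uses $\tO(b|K|)$ operations.
\end{lemma}

Let $a:=14\Gamma^3$, $\Lambda:=2a$ and $M:=8a^2$. A \emph{scale} is an integer power of $\Lambda$ in the interval $[1/(M\Lambda),\Delta]$.

\begin{algo}[$\Select(Z,K,q)$]\label{alg:select}\leavevmode
\begin{enumerate}[nosep]
\item For every $x\in K$ and every scale $\rho$, let $v(x,\rho):=\rho^z\,\tW(x,\rho)$ if $\td(x,Z)>2\Gamma^2\rho$, and let $v(x,\rho):=0$ otherwise.
\item For every scale $\rho$, start with $N_\rho:=\emptyset$ and scan $K$ in non-increasing order of $v(\cdot,\rho)$. Add $x$ to $N_\rho$ if $\td(x,N_\rho)>a\rho$.
\item Form a forest whose \emph{nodes} are the pairs $(x,\rho)$ with $x\in N_\rho$. The nodes at the largest scale are the roots. The parent of any other node $(x,\rho)$ is $(y,\Lambda\rho)$, where $y$ is the neighbor of $x$ in $N_{\Lambda\rho}$ found by (P2).
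\item For every node $\nu$, let $H(\nu)$ be the largest total value of a downward path starting at $\nu$. Every non-leaf designates a child that maximizes $H$ as its \emph{heavy} child. The edges to heavy children partition the nodes into \emph{chains}. Each chain ends at a leaf, and its value is $H$ of its top node.
\item Select the $q$ most valuable chains, or all chains if there are fewer. Break ties in favor of the chain whose top has the larger scale. Let $Y$ consist of the vertices of their leaves, padded arbitrarily from $K$ to size $\min\{q,|K|\}$.
\end{enumerate}
\end{algo}

\subsection{Structural Properties of the Forest}

The following properties are immediate from Steps 2 and 3.
\begin{enumerate}[label=(N\arabic*),nosep]
\item Distinct vertices of $N_\rho$ are at distance more than $a\rho/\Gamma=14\Gamma^2\rho$.
\item For every $x\in K$ there is $y\in N_\rho$ with $d(x,y)\le a\rho$ and $v(y,\rho)\ge v(x,\rho)$.
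\item If $(x,\rho)$ lies in the subtree of $(y,\rho')$, then $d(x,y)\le\Gamma a\rho'\sum_{i\ge0}\Lambda^{-i}\le2\Gamma a\rho'$.
\end{enumerate}
A \emph{root path} consists of a node and all its ancestors. For a set $\Pi$ of nodes, $v(\Pi)$ is its total value. We say that a node $(x,\rho)$ is \emph{near} a vertex $o$ if $d(x,o)\le3\Gamma\rho$.

\begin{claim}\label{clm:path}
For every vertex $o$, the nodes near $o$ lie on one root path.
\end{claim}
\begin{proof}
Let $(x,\rho)$ and $(x',\rho')$ be near $o$, with $\rho\le\rho'$. If $\rho=\rho'$, then $d(x,x')\le6\Gamma\rho$, and $x=x'$ by (N1). Otherwise, let $(y,\rho'/\Lambda)$ and $(y',\rho')$ be the nodes at these two scales on the root path of $(x,\rho)$. By (N3), $d(x,y)\le2\Gamma a\rho'/\Lambda=\Gamma\rho'$, and hence $d(y,x')\le7\Gamma\rho'$. Since $x'\in N_{\rho'}$, the choice of parents gives $d(y,y')\le7\Gamma^2\rho'$. So $d(y',x')\le14\Gamma^2\rho'$, and $y'=x'$ by (N1). Thus $(x',\rho')$ is an ancestor of $(x,\rho)$.
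\end{proof}

\begin{claim}\label{clm:chain}
If $\Pi$ is a union of at most $j$ root paths, then $v(\Pi)$ is at most the total value of the $j$ most valuable chains.
\end{claim}
\begin{proof}
Let each node of $\Pi$ that has a child in $\Pi$ pick one such child, preferring its heavy child. This partitions $\Pi$ into downward paths, one for each node of $\Pi$ with no child in $\Pi$. So there are at most $j$ paths. The top $\nu$ of each path is a root or a non-heavy child, and is thus the top of a chain. The path has value at most $H(\nu)$, which is the value of that chain. Different paths have different tops.
\end{proof}

\subsection{Analysis of \Select\ (Proof of Lemma~\ref{lem:select})}

Assume~\eqref{eq:acc}. Fix $Y^*$ with $O^*:=Z\cup Y^*\ne\emptyset$, and let $C:=Z\cup Y$. We call a node $(x,\rho)$ \emph{far} if $d(x,Y^*)>2\Gamma\rho$.

\begin{claim}\label{clm:far}
The far nodes have total value at most $8\,\cost(O^*)$.
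\end{claim}
\begin{proof}
Let $(x,\rho)$ be far and have positive value. Step 1 ensures $d(x,Z)>2\Gamma\rho$, so every $p\in B(x,\Gamma\rho)$ has $d(p,O^*)>\rho$. By~\eqref{eq:acc}, $v(x,\rho)\le4\rho^zW(x,\Gamma\rho)$, so we can cover this value by charging $4w(p)\rho^z$ to each such $p$. By (N1), a vertex $p$ is charged at most once per scale, and only at scales below $d(p,O^*)$. Its charges therefore sum to at most $8w(p)\,d(p,O^*)^z$.
\end{proof}

Let $\mathcal S$ be the set of nodes on selected chains. It is closed under taking ancestors: the chain containing the parent of a chain's top is at least as valuable, and it wins ties. By (N3),
\begin{equation}\label{eq:sel}
 d(x,C)\le2\Gamma a\rho\qquad\text{for every }(x,\rho)\in\mathcal S .
\end{equation}
Let $\lambda$ be the largest value of an unselected chain, or $0$ if there is none. Every node outside $\mathcal S$ has value at most $\lambda$. For $Y'\subseteq Y^*$, let $\Pi(Y')$ consist of the nodes near some vertex of $Y'$, together with their ancestors. By Claim~\ref{clm:path}, this is a union of at most $|Y'|$ root paths.

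\paragraph{Reducing to the Missing Centers.}
For $o\in Y^*\setminus C$ we have $1\le d(o,C)\le\Delta$, so there is a scale $\rho_o$ with
\[
 M\rho_o\le d(o,C)<M\Lambda\rho_o .
\]
Suppose that $o$ is the nearest center of $p$ in $O^*$. Then $d(p,C)\le(1+M\Lambda)\max\{d(p,o),\rho_o\}$. Moreover, $\td(o,Z)\ge d(o,C)>2\Gamma^2\rho_o$, so $\rho_o^zW(o,\rho_o)\le2v(o,\rho_o)$ by Step 1 and~\eqref{eq:acc}. Vertices whose nearest center in $O^*$ belongs to $C$ pay no more in $C$ than in $O^*$. Hence
\begin{equation}\label{eq:upper}
 \cost(C)\le(1+M\Lambda)^z\Big(\cost(O^*)+2\sum_{o\in Y^*\setminus C}v(o,\rho_o)\Big).
\end{equation}
By (N2), each $o\in Y^*\setminus C$ has a node $\nu(o)=(x,\rho_o)$ with $d(o,x)\le a\rho_o$ and $v(\nu(o))\ge v(o,\rho_o)$. This node is not in $\mathcal S$, since otherwise~\eqref{eq:sel} would give $d(o,C)\le3\Gamma a\rho_o<M\rho_o$.

Several centers may have the same node. Obtain $Y'$ from $Y^*$ by keeping $Y^*\cap C$ and one center from each class of centers with the same $\nu(o)$. Then
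\begin{equation}\label{eq:split}
 \sum_{o\in Y^*\setminus C}v(o,\rho_o)\le v(\text{nodes outside }\mathcal S)+\lambda\,(q-|Y'|).
\end{equation}
We bound the two terms in turn.

\begin{claim}\label{clm:unsel}
The nodes outside $\mathcal S$ have total value at most $8\,\cost(O^*)$.
\end{claim}
\begin{proof}
By Claim~\ref{clm:chain}, $v(\mathcal S)\ge v(\Pi(Y^*))$. It thus suffices to bound the value of the nodes outside $\Pi(Y^*)$. These nodes are far, so Claim~\ref{clm:far} applies.
\end{proof}

\begin{claim}\label{clm:dup}
$\lambda\,(q-|Y'|)\le8\,\cost(O^*)$.
\end{claim}
\begin{proof}
Assume $\lambda>0$, so that exactly $q$ chains are selected, each of value at least $\lambda$. The set $\mathcal S\cap\Pi(Y')$ is a union of at most $|Y'|$ root paths, so Claim~\ref{clm:chain} gives
\[
 v(\mathcal S\setminus\Pi(Y'))\ge\lambda\,(q-|Y'|).
\]
By Claim~\ref{clm:far}, it remains to show that every $(x,\rho)\in\mathcal S$ that is not far lies in $\Pi(Y')$. Let $o\in Y^*$ satisfy $d(x,o)\le2\Gamma\rho$. If $o\in Y'$, we are done. Otherwise, some $o'\in Y'$ has $\nu(o')=\nu(o)$, and so $d(o,o')\le2a\rho_o$. By~\eqref{eq:sel},
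\[
 8a^2\rho_o=M\rho_o\le d(o,C)\le2\Gamma\rho+2\Gamma a\rho\le4\Gamma a\rho ,
\]
which gives $2a\rho_o\le\Gamma\rho$. Thus $d(x,o')\le3\Gamma\rho$, and $(x,\rho)$ is near $o'$.
\end{proof}

Combining~\eqref{eq:upper}, \eqref{eq:split} and the last two claims yields $\cost(C)\le33(1+M\Lambda)^z\cost(O^*)$. Since $M\Lambda=\Gamma^{O(1)}$, this is the cost guarantee.

\paragraph{Implementation.}
There are $O(\log n)$ scales. At each scale, Step 1 takes $\tO(|K|)$ operations by (P3). Step 2 takes $O(|K|)$ operations on a scratch set oracle, which we empty afterwards. Step 3 takes $\tO(b|K|)$ operations by (P2). Steps 4 and 5 need only a pass over the forest and a sort. This completes the proof of Lemma~\ref{lem:select}.\qed

\section{Kernelization That Survives $s$ Updates}\label{sec:kernel}

Let $Z$ and $Y$ be disjoint sets of centers in an instance $I$, and let $S:=Z\cup Y$. The following procedure splits $Y$ into a small \emph{active} part $A$ and a \emph{frozen} part $F$. For $c\in Y$, write $\sep(c):=d(c,S\setminus\{c\})$.

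\begin{algo}[$\Freeze(Z,Y,s)$]\label{alg:freeze}\leavevmode
\begin{enumerate}[nosep]
\item If $|Y|\le16s$, return $(A,F):=(Y,\emptyset)$.
\item For every $c\in Y$, compute $e(c)$ with $\sep(c)\le e(c)\le\Gamma\,\sep(c)$. Let $r(c):=e(c)/(5\Gamma^3)$ and $\val(c):=r(c)^z\,\tW(c,r(c))$.
\item Let $A$ consist of the $16s$ centers of $Y$ with the smallest $\val$. Return $(A,F)$, where $F:=Y\setminus A$.
\end{enumerate}
\end{algo}

For Step 2 we load $Y$ into a scratch set oracle, remove each $c$ temporarily, and take the smaller of $\td(c,Y\setminus\{c\})$ and $\td(c,Z)$. So \Freeze\ uses $\tO(|Y|)$ operations. We say that a vertex $u$ \emph{disturbs} a center $c\in F$ if $d(u,c)\le2\Gamma r(c)$, where the distance is measured in $I$.

\begin{lemma}[Robust Kernel]\label{lem:kernel}
Let $(A,F)=\Freeze(Z,Y,s)$ be computed in $I$ with accurate weight estimates.
\begin{enumerate}[label=(\alph*)]
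\item If $u$ disturbs $c\in F$, then an identifier that stores $F$ in the instance $I$ returns $\psi(u)=c$.
\item Let $I'$ arise from $I$ by updates that touch a set $T$ with $|T|\le s$. Let $X:=S\cup T$, and let $F'$ be the set of centers in $F$ that no vertex of $T$ disturbs. For every nonempty $O_1\subseteq X$ with $|X\setminus O_1|\le3s$, there is a set $O\subseteq X$ with
\[
 |O|=|O_1|,\qquad O\supseteq F'\cup(O_1\cap Z),\qquad \cost'(O)\lesssim\cost'(O_1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $F=\emptyset$, there is nothing to prove, so assume $|A|=16s$. Unprimed quantities refer to $I$. For every $c\in Y$ we have
\begin{equation}\label{eq:sep}
 5\Gamma^2r(c)\le\sep(c)\le5\Gamma^3r(c).
\end{equation}
In particular, the balls $B(c,\Gamma r(c))$ for $c\in Y$ are pairwise disjoint.

For (a), the triangle inequality and~\eqref{eq:sep} give
\[
 d(u,F\setminus\{c\})\ge(5\Gamma^2-2\Gamma)r(c)>2\Gamma^2r(c)\ge\Gamma\, d(u,c),
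\]
so (P4) applies.

For (b), let $R:=X\setminus O_1$ and $f:=|R\cap F'|\le3s$. Let $\theta$ be the largest $\val$ in $A$, so that every center of $F$ has $\val$ at least $\theta$. We will put the $f$ missing centers of $F'$ back and remove $f$ centers of $A$ in their place. The exchange follows the static one of~\cite{BCFJ25}. The two claims below show that it can be carried out in $I'$, although $A$ was chosen in $I$.

\begin{claim}\label{clm:pay}
$f\theta\le4\,\cost'(O_1)$.
\end{claim}
\begin{proof}
Let $c\in R\cap F'$ and $p\in B(c,\Gamma r(c))$. Since $d(c,T)>2\Gamma r(c)$, neither $c$ nor $p$ is in $T$, and $p$ has the same weight in both instances. The set $X\setminus\{c\}$ contains both $T$ and $O_1$. By Fact~\ref{fact:local}(a) and~\eqref{eq:sep},
\[
 d'(p,O_1)\ge d'(p,X\setminus\{c\})=d(p,X\setminus\{c\})\ge\min\{\sep(c),d(c,T)\}-\Gamma r(c)\ge r(c).
\]
So the vertices of this ball contribute at least $r(c)^zW(c,\Gamma r(c))\ge\val(c)/4\ge\theta/4$ to $\cost'(O_1)$. The $f$ balls are disjoint.
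\end{proof}

Call $u\in A$ \emph{usable} if (i) $u\in O_1$, (ii) $d(u,T)>r(u)$, and (iii) $d'(u,O_1\setminus\{u\})\le2\,\sep(u)$.

\begin{claim}\label{clm:usable}
At least $9s$ centers are usable.
\end{claim}
\begin{proof}
At most $|R|\le3s$ centers of $A$ violate (i). At most $|T|\le s$ violate (ii), because the balls $B(u,r(u))$ are disjoint. Let $A'$ be the set of centers that satisfy both conditions. For $u\in A'$ we have $T\subseteq X\setminus\{u\}$, so Fact~\ref{fact:local}(a) gives
\[
 d'(u,X\setminus\{u\})=d(u,X\setminus\{u\})\le\sep(u).
\]
Let $\pi(u)$ be a nearest vertex to $u$ in $X\setminus\{u\}$ under $d'$. If $\pi(u)\in O_1$, then (iii) holds. For $x\in R$, consider the centers $u\in A'$ with $\pi(u)=x$, and let $u_x$ be the one closest to $x$ under $d'$. Every other such $u$ has $d'(u,u_x)\le2d'(u,x)\le2\,\sep(u)$, and $u_x\in O_1$, so $u$ satisfies (iii). Hence at most $|R|\le3s$ centers of $A'$ violate (iii), and at least $16s-7s$ centers are usable.
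\end{proof}

For each usable $u$, let $g(u)$ be a nearest center to $u$ in $O_1\setminus\{u\}$ under $d'$. Consider the graph on the usable centers with an edge $\{u,g(u)\}$ whenever both ends are usable. Each of its subgraphs has at most as many edges as vertices, so it is $3$-colorable. By Claim~\ref{clm:usable}, it has an independent set of size $3s\ge f$. Let $Q$ be an independent set of size exactly $f$, and define
\[
 O:=(O_1\setminus Q)\cup(R\cap F').
\]
Then $|O|=|O_1|$. Since $Q\subseteq A$ is disjoint from $Z$ and $F$, we also have $O\supseteq F'\cup(O_1\cap Z)$.

It remains to bound the cost. Only vertices $p$ whose nearest center in $O_1$ is some $u\in Q$ can pay more than before. For these, $g(u)\in O$, so (iii) and~\eqref{eq:sep} give
\[
 d'(p,O)\le d'(p,u)+2\,\sep(u)\le(1+10\Gamma^3)\max\{d'(p,u),r(u)\}.
\]
By (ii), Fact~\ref{fact:local}(c) and~\eqref{eq:acc}, we have $r(u)^zW'(u,r(u))=r(u)^zW(u,r(u))\le2\,\val(u)\le2\theta$. Therefore, by Claim~\ref{clm:pay},
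\[
 \cost'(O)\le(1+10\Gamma^3)^z\big(\cost'(O_1)+2f\theta\big)\le9(1+10\Gamma^3)^z\cost'(O_1).\qedhere
\]
\end{proof}

\section{$O(1)$-Approximation with $n^{\eps}$ Update Time}\label{sec:main}

We now combine the previous two sections into our main result.

\begin{theorem}[Reduction to Distance Oracles]\label{thm:main}
Let $\delta\in(0,1)$ be a constant, and suppose that there is an oracle with constant stretch $\Gamma_0$ and time $t_{\mathrm{or}}\ge1$ per operation. Then there is a randomized algorithm for \textsc{$(k,z)$-Clustering} that
\begin{itemize}[nosep]
\item takes as input an instance, integers $1\le k\le n$ and $1\le z\le O(\log n)$, and an oblivious sequence of edge insertions, edge deletions and weight changes;
\item explicitly maintains a set $C\subseteq V$ such that, after any fixed update, with high probability,
\[
 |C|=k,\qquad \cost(C)\le(2\Gamma_0)^{O(z/\delta^2)}\cdot\OPT_k .
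\]
\end{itemize}
The amortized update time is $\tO(n^{2\delta}t_{\mathrm{or}})$. Preprocessing consists of $\tO(1)$ initializations of the oracle and $\tO(n^{1+\delta}t_{\mathrm{or}})$ further time.
\end{theorem}

To derive Theorem~\ref{thm:intro}, apply Theorem~\ref{thm:HLS} with parameter $\eps/2$ and take $\delta=\eps/8$. The update time is then $O(n^\eps)$, and the ratio is $\alpha^z$ with $\alpha=2^{\poly(1/\eps)}$. This covers \textsc{$k$-Median} and \textsc{$k$-Means}. For \textsc{$k$-Center}, use unit weights and $z=\lceil\log_2n\rceil$. If $\rho^*$ is the optimal radius, then $\max_pd(p,C)\le\cost(C)^{1/z}\le\alpha\, n^{1/z}\rho^*\le2\alpha\rho^*$.

\paragraph{Algorithm for Theorem~\ref{thm:main}: Dynamic Iterative Kernelization.}
For $0\le i\le L$, let $h_i:=b^{L-i}$ and $s_i:=2h_i$. Level $0$ has the kernel $K_0:=V$ and never changes. Each level $i\ge1$ has a kernel $K_i$ and a frozen set $F_i$. We write $Z_i:=F_1\cup\dots\cup F_i$, with $Z_0:=\emptyset$. The sets $Z_i$ are never listed.

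Each level $i\ge1$ keeps two data structures. The first is a set oracle for $F_i$ in the current graph. Taking the minimum over the levels up to $i$ provides the estimates $\td(\cdot,Z_i)$. The second is an identifier $\psi_i$ for the graph and the set $F_i$ \emph{as they were at the last rebuild of level $i$}. Updates to this identifier are postponed until the next rebuild.

\begin{algo}[Processing update number $t$]\label{alg:main}\leavevmode
\begin{enumerate}[nosep]
\item Apply the update to all data structures other than the identifiers.
\item For each touched vertex $u$:
 \begin{enumerate}[nosep]
 \item for $i=1,\dots,L$, compute $c:=\psi_i(u)$, and if $c\in F_i$, remove $c$ from $F_i$ and add it to $K_i,\dots,K_L$;
 \item remove $u$ from every $F_i$ and add it to every $K_i$.
 \end{enumerate}
\item For $i=1,\dots,L$ in this order, if $h_i$ divides $t$, \emph{rebuild} level $i$:
 \begin{enumerate}[nosep]
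 \item $Y:=\Select(Z_{i-1},K_{i-1},\,k+2s_i-|Z_{i-1}|)$;
 \item $(K_i,F_i):=\Freeze(Z_{i-1},Y,s_i)$;
 \item bring the set oracle and the identifier of level $i$ up to date.
 \end{enumerate}
\item Set $C:=Z_L\cup\Select(Z_L,K_L,\,k-|Z_L|)$.
\end{enumerate}
Preprocessing sets up the data structures and runs Steps 3 and 4 with $t=0$.
\end{algo}

Since $h_{i+1}$ divides $h_i$, a rebuild of level $i$ is followed at the same time step by rebuilds of all later levels. Statements about a level at time $t$ refer to its state after Step 3 has processed it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first record some properties that hold for all random choices. We then analyze the cost and the running time.

\begin{claim}\label{clm:basic}
The following hold at all times for $1\le i\le L$.
\begin{enumerate}[label=(\alph*),nosep]
\item $F_i$ and $K_i$ are disjoint subsets of $K_{i-1}$. In particular, $Z_i\cap K_i=\emptyset$.
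\item Let $S$ be the set $Z_{i-1}\cup Y$ at the last rebuild of level $i$, and let $T$ be the set of vertices touched since then. Then $|T|\le s_i$ and $Z_i\cup K_i=S\cup T$. The sets $F_1,\dots,F_i$ have only lost elements since that rebuild.
\item $|Z_i|<k\le|Z_i\cup K_i|$ and $|K_i|=O(Lh_i)$.
\end{enumerate}
\end{claim}
\begin{proof}
Property (a) holds after a rebuild, and Step 2 preserves it.

For (b), fewer than $h_i$ updates have occurred since the rebuild, and no level up to $i$ has been rebuilt in between. Step 2(a) either moves a vertex from $Z_i$ to $K_i$ or changes neither set. Step 2(b) adds exactly the touched vertices to $Z_i\cup K_i$.

For (c), we use induction on $i$, starting from $|Z_0|=0<k\le|K_0|$. A rebuild gives $|S|=\min\{k+2s_i,|Z_{i-1}\cup K_{i-1}|\}\ge k$. After it, either $Z_i=Z_{i-1}$, or $|Z_i|=|S|-16s_i<k$. By (b), both inequalities persist. Finally, $K_i$ starts with at most $16s_i$ vertices and gains at most $2(L+1)$ per update.
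\end{proof}

By Claim~\ref{clm:basic}, every call to \Select\ has valid arguments, and $|C|=k$.

\paragraph{Correctness of Algorithm~\ref{alg:main}.}
Fix a time $t^*$. Let $\mathcal T$ consist of $t^*$ and, for each level, the time of its last rebuild up to $t^*$. This is a fixed set of at most $L+1$ times. If $t\in\mathcal T$, then the last rebuild of any level up to time $t$ also occurs at a time in $\mathcal T$, because the periods $h_i$ divide one another. By (P3), with high probability the weight estimates are accurate at all times in $\mathcal T$, and we condition on this event. We use a subscript for the time at which a cost is evaluated.

\begin{claim}\label{clm:inv}
There is $\beta=\Gamma^{O(z)}$ such that the following holds for every level $0\le i\le L$, every $t\in\mathcal T$ and every integer $\kappa\in[k,k+s_i]$. At time $t$, there is a set $O$ with
\[
 Z_i\subseteq O\subseteq Z_i\cup K_i,\qquad|O|\le\kappa,\qquad\cost_t(O)\le\beta^i\,\OPT_{\kappa,t}.
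\]
\end{claim}
\begin{proof}
We use induction on $i$. For $i=0$, take an optimal solution. Let $i\ge1$ and $s:=s_i$, and let $\tau\in\mathcal T$ be the time of the last rebuild of level $i$ up to $t$. Let $Z$ be the set $Z_{i-1}$ at time $\tau$. Define $S=Z\cup Y$ and $T$ as in Claim~\ref{clm:basic}(b), and let $X:=S\cup T$. At time $t$ we have $X=Z_i\cup K_i$.

\emph{The set $X$ is cheap.} Since $2s\le s_{i-1}$, we can apply the induction hypothesis at time $\tau$ with cardinality $k+2s$. The resulting set has the form $Z\cup Y^*$, with $Y^*\subseteq K_{i-1}$ and $|Y^*|\le k+2s-|Z|$. So Lemma~\ref{lem:select} gives $\cost_\tau(S)\lesssim\beta^{i-1}\OPT_{k+2s,\tau}$. Since $\kappa+|T|\le k+2s$, parts (a) and (b) of Fact~\ref{fact:local} give
\begin{equation}\label{eq:X}
 \cost_t(X)=\cost_\tau(X)\le\cost_\tau(S)\lesssim\beta^{i-1}\OPT_{k+2s,\tau}\le\beta^{i-1}\OPT_{\kappa,t}.
\end{equation}

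\emph{Keeping the centers frozen at earlier levels.} Let $O^*$ be the set given by the induction hypothesis at time $t$ with cardinality $\kappa$. Replace each of its centers by a nearest vertex of $X$ at time $t$, and pad the result from $X$ to size $\min\{\kappa,|X|\}$. Call the resulting set $O_1$. The current set $Z_{i-1}$ is contained in $O^*$ and in $Z\subseteq X$, so it is contained in $O_1\cap Z$. For every vertex $p$, the triangle inequality gives $d_t(p,O_1)\le2d_t(p,O^*)+d_t(p,X)$. Together with~\eqref{eq:X}, this yields
\[
 \cost_t(O_1)\le3^z\big(\cost_t(O^*)+\cost_t(X)\big)\lesssim\beta^{i-1}\OPT_{\kappa,t}.
\]

\emph{Keeping the centers frozen at level $i$.} We have $|X|\le k+3s$ and $\kappa\ge k$, so $|X\setminus O_1|\le3s$. Apply Lemma~\ref{lem:kernel}(b) to the instances at times $\tau$ and $t$. It gives a set $O\subseteq X$ with $|O|\le\kappa$ and $\cost_t(O)\lesssim\cost_t(O_1)$. This set contains $O_1\cap Z$ and every center frozen at level $i$ at time $\tau$ that $T$ does not disturb. By Lemma~\ref{lem:kernel}(a), Step 2(a) has removed every disturbed center from $F_i$. Hence $O\supseteq Z_{i-1}\cup F_i=Z_i$ at time $t$.

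Altogether $\cost_t(O)\lesssim\beta^{i-1}\OPT_{\kappa,t}$. The hidden factor does not depend on $i$ or $\beta$, and we take it as $\beta$.
\end{proof}

Apply Claim~\ref{clm:inv} with $i=L$, $t=t^*$ and $\kappa=k$, and then apply Lemma~\ref{lem:select} to Step 4. We obtain $\cost(C)\lesssim\beta^L\OPT_k$. The ratio is thus $\Gamma^{O(zL)}=(2\Gamma_0)^{O(z/\delta^2)}$.

\paragraph{Running Time of Algorithm~\ref{alg:main}.}
Steps 1 and 2 take $\tO(1)$ operations, and Step 4 takes $\tO(b|K_L|)=\tO(b)$.

Consider a rebuild of level $i$. We have $|K_{i-1}|=O(Lh_{i-1})$, by Claim~\ref{clm:basic}(c) for $i\ge2$ and by $n\le h_0$ for $i=1$. So \Select\ and \Freeze\ take $\tO(bh_{i-1})$ operations. The old and the new set $F_i$ also have size $O(Lh_{i-1})$, since each was chosen from the kernel of level $i-1$. Replacing one by the other in the set oracle, in the identifier and in the stored output takes $\tO(h_{i-1})$ operations. Replaying the $h_i$ postponed updates takes $\tO(h_i)$ more.

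Level $i$ is rebuilt once every $h_i=h_{i-1}/b$ updates, which amortizes to $\tO(b^2)$ operations per update. There are $L=O(1)$ levels, so the amortized update time is $\tO(n^{2\delta}t_{\mathrm{or}})$. In preprocessing, every kernel has at most $n$ vertices, so loading the samples of (P3) and building all levels takes $\tO(bn)$ operations.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:prim}}\label{app:prim}

\paragraph{Set Distances.}
Keep a copy of the oracle on the graph with one extra vertex $\sigma$, joined to each vertex of $X$ by an edge of length $1$. Adding a vertex to $X$ or removing one is a single edge update. We answer $0$ if $x\in X$, and $\infty$ if $X=\emptyset$. Otherwise, the distance from $x$ to $\sigma$ is $d(x,X)+1\le2d(x,X)$, and we return the oracle's estimate of it. The stretch is at most $2\Gamma_0\le\Gamma$.

\paragraph{Nearest Neighbors.}
If $|Y|=1$, return its element. Otherwise, split $Y$ into at most $b$ nonempty parts of size at most $\lceil|Y|/b\rceil$. For each part in turn, load it into a scratch set oracle, query all of $Q$, and unload it. Send each $x\in Q$ to the part with the smallest estimate, and recurse within each part on the queries sent to it. The true distance from $x$ to its chosen part is at most $2\Gamma_0\,d(x,Y)$. Since $b^L\ge n$, the recursion has depth at most $L$, and the total loss is at most $(2\Gamma_0)^L=\Gamma$. Each depth takes $O(|Y|+b|Q|)$ operations.

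\paragraph{Ball Weights.}
For every integer $0\le j\le\log_2(nU)$, take $\Theta(\log n)$ independent repetitions of the following experiment. Each vertex $p$ draws $\xi(p)$ uniformly from $\{1,\dots,2^j\}$, once and for all. The \emph{sample} is the set $\{p:\xi(p)\le w(p)\}$, and we store it in a set oracle. A weight update changes each sample by at most one vertex. We say that $j$ \emph{passes} for $(x,\rho)$ if, in more than half of its repetitions, the estimated distance from $x$ to the sample is at most $\Gamma\rho$. Let $\tW(x,\rho)$ be $2^j$ for the largest $j$ that passes, or $0$ if none does.

Fix a time. The instance at that time is independent of the values $\xi$, and it has at most $n^2$ distinct balls. A sample with parameter $j$ meets a ball of weight at least $2^j$ with probability at least $1-1/e$. It meets a ball of weight at most $2^j/4$ with probability at most $1/4$. By Chernoff and union bounds, with high probability the following holds for all $j$: every ball of the first kind is met by more than half of the samples, and no ball of the second kind is.

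This event concerns only true distances, so it does not depend on the oracle's answers or on which queries we ask. When it holds, $W(x,\rho)\ge2^j$ implies that $j$ passes, and if $j$ passes, then $W(x,\Gamma\rho)>2^j/4$. Since weights are integers, this gives~\eqref{eq:acc}.

\paragraph{Identification.}
Label the vertices by strings of $\lceil\log_2n\rceil$ bits. For each position, keep two set oracles, storing the vertices of $F$ whose bit at that position is $0$ and $1$, respectively. Define each bit of $\psi(u)$ by the oracle that reports the smaller estimate. Suppose that $d(u,F\setminus\{c\})>\Gamma\, d(u,c)$. Then at each position the oracle that contains $c$ reports at most $\Gamma\, d(u,c)$, and the other reports more. So $\psi(u)=c$.\qed

\section{From Clustering to Distance Oracles}\label{app:converse}

Suppose that an $\alpha$-approximation to \textsc{$3$-Median} can be maintained under the updates of Theorem~\ref{thm:main}. We show that distances can then be estimated with stretch $2\alpha^2$, using $O(\log n)$ updates per query for constant $\alpha$.

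Give all vertices of $G$ weight $0$. Add a separate component with two vertices of weight $1$, joined by an edge of length $\theta$. To answer a query $(x,y)$ with $x\ne y$, temporarily give $x$ and $y$ weight $1$. The optimum is now at most $\min\{d(x,y),\theta\}$. If the maintained solution contains both new vertices, then it has at most one center in $G$, and so $d(x,y)\le\alpha\theta$. Otherwise, it costs at least $\theta$, and so $\theta\le\alpha\, d(x,y)$.

Try all powers of two $\theta\in[1,2\alpha nU]$. If the first case never occurs, then $x$ and $y$ are disconnected. Otherwise, let $\theta$ be the smallest value for which it occurs. Then $d(x,y)\le\alpha\theta\le2\alpha^2d(x,y)$, so we return $\alpha\theta$. The updates made for a query do not depend on the algorithm's output, so an oblivious guarantee suffices for any fixed sequence of operations.

\begin{thebibliography}{BCLP23}
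\bibitem[ABKZ22]{ABKZ22} A.~Abboud, K.~Bringmann, S.~Khoury, and O.~Zamir. Hardness of approximation in P via short cycle removal: cycle detection, distance oracles, and beyond. In \emph{STOC}, 2022.
\bibitem[BCF25]{BCF25} S.~Bhattacharya, M.~Costa, and E.~Farokhnejad. Fully dynamic $k$-median with near-optimal update time and recourse. In \emph{STOC}, 2025. arXiv:2411.03121.
\bibitem[BCF$^+$25]{BCFJ25} S.~Bhattacharya, M.~Costa, E.~Farokhnejad, S.~H.-C.~Jiang, Y.~Jin, and J.~Lou. Fully dynamic Euclidean $k$-means. arXiv:2507.11256, 2025.
\bibitem[BCG$^+$24]{BCG24} S.~Bhattacharya, M.~Costa, N.~Garg, S.~Lattanzi, and N.~Parotsidis. Fully dynamic $k$-clustering with fast update time and small recourse. In \emph{FOCS}, 2024.
\bibitem[BCLP23]{BCLP23} S.~Bhattacharya, M.~Costa, S.~Lattanzi, and N.~Parotsidis. Fully dynamic $k$-clustering in $\tO(k)$ update time. In \emph{NeurIPS}, 2023. arXiv:2310.17420.
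\bibitem[CFG$^+$24]{CFG24} E.~Cruciani, S.~Forster, G.~Goranci, Y.~Nazari, and A.~Skarlatos. Dynamic algorithms for $k$-center on graphs. In \emph{SODA}, 2024.
\bibitem[CFS26]{CFS26} E.~Cruciani, S.~Forster, and A.~Skarlatos. Incremental $(k,z)$-clustering on graphs. arXiv:2602.08542, 2026.
\bibitem[CGH$^+$20]{CGH20} L.~Chen, G.~Goranci, M.~Henzinger, R.~Peng, and T.~Saranurak. Fast dynamic cuts, distances and effective resistances via vertex sparsifiers. In \emph{FOCS}, 2020.
\bibitem[CJJ$^+$26]{CJJ26} A.~Czumaj, S.~H.-C.~Jiang, Y.~Jin, J.~Lou, and W.~Wang. Fully scalable MPC algorithms for Euclidean clustering: constant approximation in constant rounds. arXiv:2604.00954, 2026.
\bibitem[CLN$^+$21]{CLN21} V.~Cohen-Addad, S.~Lattanzi, A.~Norouzi-Fard, C.~Sohler, and O.~Svensson. Parallel and efficient hierarchical $k$-median clustering. In \emph{NeurIPS}, 2021.
\bibitem[Coh97]{Coh97} E.~Cohen. Size-estimation framework with applications to transitive closure and reachability. \emph{J. Comput. Syst. Sci.}, 55(3), 1997.
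\bibitem[DS24]{DS24} M.~Dupr\'e la Tour and D.~Saulpic. Faster and simpler greedy algorithm for $k$-median and $k$-means. arXiv:2407.11217.
\bibitem[Fan26]{Fan26} C.~Fan. Dynamic $k$-median with worst-case update time and recourse. arXiv:2611.17296, 2026.
\bibitem[GS26]{GS26} M.~Grilnberger and A.~Skarlatos. Adaptive fully dynamic $k$-center clustering with (near-)optimal worst-case guarantees. arXiv:2604.01726, 2026.
\bibitem[HLS24]{HLS24} B.~Haeupler, Y.~Long, and T.~Saranurak. Dynamic deterministic constant-approximate distance oracles with $n^{\epsilon}$ worst-case update time. In \emph{FOCS}, 2024.
\bibitem[MP03]{MP03} R.~R.~Mettu and C.~G.~Plaxton. The online median problem. \emph{SIAM J. Comput.}, 32(3), 2003.
\bibitem[Tho04]{Tho04} M.~Thorup. Quick $k$-median, $k$-center, and facility location for sparse graphs. \emph{SIAM J. Comput.}, 34(2), 2004.
\end{thebibliography}

\end{document}
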